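\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medbreak}

\begin{document}

\title{$L^p$ boundary estimates for Caffarelli--Silvestre extension operators with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider $\dv(y^{1-2s}A(x)\nabla)$ in $\R^{N+1}_+$, where $0<s<1$ and $A$ is an elliptic matrix with bounded measurable entries. This includes the extension operators on Lipschitz graph domains. For every real $A$, the elliptic measure is $A_\infty$ and the Dirichlet problem is solvable in some $L^p$. For Hermitian systems and $s\le 1/2$, a Rellich inequality of fractional order shows that the Dirichlet-to-Neumann operator has domain $H^{2s}$. For real symmetric $A$ it also solves the Dirichlet problem in $L^2$. Both statements fail for every $s>1/2$.

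\bigskip\noindent
Mathematics subject classification (2020): 35J70, 35J25, 42B37, 47D06.

\noindent Keywords: extension operators, elliptic measure, Rellich inequalities, Lipschitz domains.
\end{abstract}

\section{Introduction}
This paper deals with the operators
\begin{equation}\label{L}
\mathcal L=y^{-c}\dv\left(y^cA(x)\nabla\right),\qquad c=1-2s,\quad 0<s<1,
\end{equation}
on $\R^{N+1}_+=\R^N\times(0,\infty)$. The full matrix $A$ is bounded, elliptic and independent of $y$. No regularity in $x$ is assumed.

For $A=I$ one obtains $\Delta_x+D_{yy}+\frac cyD_y$, the operator of Caffarelli and Silvestre \cite{CS}, whose Dirichlet-to-Neumann map is a multiple of $(-\Delta)^s$. Metafune, Negro and Spina \cite{MNS} found the weighted $L^p$ spaces in which it generates a semigroup, described its domain and proved maximal regularity. Their estimates come from the Fourier transform in $x$, which requires constant coefficients and a flat boundary. The class \eqref{L} removes both restrictions. Indeed, above the graph of a Lipschitz function $\phi$, the substitution $y=t-\phi(x)$ turns $\dv((t-\phi(x))^c\nabla u)=0$ into $\mathcal Lu=0$ with
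\begin{equation}\label{graph}
A=\begin{pmatrix}I&-\nabla\phi\\-\nabla\phi^T&1+|\nabla\phi|^2\end{pmatrix}.
\end{equation}

When $s=1/2$ the boundary theory of \eqref{L} is classical. The $L^2$ Dirichlet problem was solved by Dahlberg \cite{Da} for \eqref{graph} and by Jerison and Kenig \cite{JK} for real symmetric $A$. Hermitian systems are treated in \cite{AAM2}. For real non-symmetric $A$, the $A_\infty$ property of the elliptic measure is due to Kenig, Koch, Pipher and Toro \cite{KKPT} in the plane, and to Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP} in general.

For $s\ne1/2$, block diagonal matrices reduce to fractional powers \cite{ST}, and partially VMO coefficients are covered by \cite{DP}. The potential theory of \eqref{L} is contained in \cite{FJK,DFM}, and criteria for $L^p$ solvability are given in \cite{FP,CY,Ma}. We have found no work that verifies these criteria for general $A(x)$. The drift $cy^{-1}(A\nabla u)_{N+1}$ violates the Carleson condition of \cite{KP}, and the weights of \cite{HLM} depend on $x$ rather than on $y$. The recent paper \cite{CFR} concerns a different problem, namely $(-\Delta)^s$ in a Lipschitz subset of $\R^N$.

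Our first result, Theorem \ref{Ainf}, extends \cite{HKMP} to every $s\in(0,1)$. For any real $A$, the elliptic measure of $\mathcal L$ belongs to $A_\infty(dx)$, and the Dirichlet problem is solvable in $L^p$ for large $p$.

The second result determines the orders $s$ for which the $L^2$ theory holds. Let $\Lambda f=-\lim_{y\to0}y^c(A\nabla u)_{N+1}$, where $\mathcal Lu=0$ and $u(\cdot,0)=f$. If $A$ is Hermitian and $s\le1/2$, then
\begin{equation}\label{main}
D(\Lambda)=H^{2s}(\R^N),\qquad \|\Lambda f\|_2\simeq\|(-\Delta)^sf\|_2 .
\end{equation}
If in addition $A$ is real and scalar, the Poisson kernel satisfies the reverse H\"older inequality with exponent $2$ (Theorems \ref{domain} and \ref{RH2}). For every $s>1/2$ both conclusions are false, already for a planar sector (Theorem \ref{counter}).

The third result is the sharp range of power weights for the gradient estimate (Theorem \ref{weighted}). It implies that, for Hermitian $A$ and $s\le1/2$, the Dirichlet realization generates in $L^2(y^mdxdy)$ throughout the interval $c-1<\frac{m+1}2<2$ found in \cite{MNS} for $A=I$.

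Let us describe the idea behind \eqref{main}. For $s=1/2$ one tests the equation with $D_yu$ and obtains the Rellich identity. For other $s$, a solution vanishing at the boundary behaves like $y^{2s}$, and that identity misses the flux. We test instead with the Riemann--Liouville derivative of order $2s$ in $y$. This operator commutes with $A(x)$, and with $\nabla$ on functions vanishing at $y=0$. After a Mellin transform, its quadratic form in $L^2(y^cdy)$ has the symbol
$$
\frac{\Gamma(2s+it)}{\Gamma(it)},
$$
whose real part is non-negative on $\R$ exactly when $s\le1/2$. The positivity of fractional derivatives is familiar from evolution equations \cite{Kap,Za}. Here it is used in the normal variable, with an order matched to the weight.

The $A_\infty$ property and the lower bound in \eqref{main} also need approximate solutions, which we construct in Section 3 from the first order operator of \cite{AAM2}. The idea of correcting the function $y$ by means of the solution of Kato's problem comes from \cite{HKMP}. Our correction obeys global pointwise bounds, so the proof in Section 4 needs no sawtooth domains. Section 5 contains the fractional Rellich inequality, Sections 6 and 7 its consequences, and Section 8 the counterexamples.

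We do not determine the best exponent $p$ in the Dirichlet problem for $s\neq1/2$, and we do not treat the potential $b/y^2$ of \cite{MNS}.

\bigskip
\noindent\textbf{Notation.} Solutions take values in $\C^n$. The complex matrix $A(x)$ satisfies $|A|\le\kappa$ and $\Rp\ip{A\xi}\xi\ge\kappa^{-1}|\xi|^2$. The \emph{real case} means that $n=1$ and $A$ is real. We write $L^p_m=L^p(\R^{N+1}_+,y^mdxdy)$. Functions on the half-space are viewed as functions of $y$ with values in $L^2(\R^N)$, whose norm and product are $\|\cdot\|$ and $\ip\cdot\cdot$. We put $D=\nabla_x$, $D^*=-\dv_x$, $|D|=(-\Delta_x)^{1/2}$ and $\nabla u=(Du,u')$, and we split fields accordingly as $G=(G_\parallel,G_\perp)$. Balls of $\R^N$ are denoted by $B(x,r)$. Unless otherwise indicated, $C$ and $\delta$ are positive constants depending only on $N,n,s,\kappa$ and on the exponents in the statement.

\section{Variational solutions and elliptic measure}

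\subsection{The Dirichlet-to-Neumann operator}
Let $\mathcal G^d$ be the closure in $L^2_c$ of the gradients of functions in $C_c^\infty(\R^{N+1}_+)$. Define $\mathcal G^n$ in the same way from $C_c^\infty(\R^N\times[0,\infty))$. If $\mathcal G$ is one of these spaces and $F\in L^2_c$, there is a unique $SF\in\mathcal G$ such that
\begin{equation}\label{S}
\int_0^\infty y^c\ip{ASF-F}{G}\,dy=0,\qquad G\in\mathcal G .
\end{equation}
We write $S^d$, $S^n$ for the two solution operators. We shall use the Hardy and trace inequalities
\begin{align}
\int_0^\infty y^{\beta-2}\|w\|^2dy&\le\frac4{(1-\beta)^2}\int_0^\infty y^\beta\|w'\|^2dy,&&\beta<1,\ w(0)=0,\label{hardy}\\
\||D|^\sigma w(0)\|^2&\le C\int_0^\infty y^{1-2\sigma}\|\nabla w\|^2dy,&&0<\sigma<1.\label{trace}
\end{align}
The second is a one-dimensional inequality at each frequency $\xi\ne0$. With $\sigma=s$, it assigns a trace in $\dot H^s$ to each element of $\mathcal G^n$. For these traces it holds with any $\sigma\in(0,1)$ that makes the right side finite. By \eqref{hardy} and a cut-off argument, $\mathcal G^d$ consists of the fields $\nabla w\in L^2_c$ with $w/y\in L^2_c$.

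Fix $\chi\in C_c^\infty([0,\infty))$ equal to $1$ near $0$, and set $U_f=\chi(y|D|)f$. Then
\begin{equation}\label{U}
y^{1-\sigma}\nabla U_f=\Psi_\sigma(yD)|D|^\sigma f,\qquad \Psi_\sigma(\xi)=|\xi|^{1-\sigma}\Big(i\chi(|\xi|)\frac\xi{|\xi|},\ \chi'(|\xi|)\Big).
\end{equation}
By Plancherel's theorem, for $0<\sigma<1$,
\begin{equation}\label{U2}
\int_0^\infty\Big(\|y^{1-\sigma}\nabla U_f\|^2+\|y(y^{1-\sigma}\nabla U_f)'\|^2\Big)\frac{dy}y\le\frac C{1-\sigma}\||D|^\sigma f\|^2 .
\end{equation}
For $f\in H^s$, the solution of $\mathcal Lu=0$ with trace $f$ is $u_f=U_f+w$, where $\nabla w=-S^d(A\nabla U_f)$. Put
$$
\mathfrak a(f,h)=\int_0^\infty y^c\ip{A\nabla u_f}{\nabla v}\,dy ,
$$
where $v$ is any extension of $h$ with $\nabla v\in\mathcal G^n$. By \eqref{trace} and \eqref{U2}, $\Rp\mathfrak a(f,f)\simeq\||D|^sf\|^2$. Thus $\mathfrak a$ is a closed form on $H^s$, and $\Lambda$ is the associated operator in $L^2(\R^N)$.

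\subsection{Known facts in the real case}
The operators \eqref{L} fall within the theory of \cite{FJK} and \cite[Section 3]{DFM}. Those works provide the first two facts below.

\begin{itemize}
\item[(E1)] There are probability measures $\omega^X$ on $\R^N$ such that $u_f(X)=\int f\,d\omega^X$ for $f\in C_c^\infty$, and $u_f$ is continuous up to the boundary. For Borel $E$, the function $X\mapsto\omega^X(E)$ is a solution. Harnack's inequality holds, and $\omega^{(x,r)}(B(x,r))\ge\delta$.
\item[(E2)] Let $A$ be symmetric. There are $K,y_0>0$ such that every positive solution $u$ which vanishes continuously on $B(0,K)$ satisfies
$$
\omega^{(0,1)}(B(x,y))\simeq y^{N-2s}\,\frac{u(x,y)}{u(0,1)},\qquad |x|<1,\ 0<y<y_0 .
$$
This combines the comparison principle with the estimate of $\omega$ in terms of the Green function.
\end{itemize}

We say that $(RH)_p$ holds if each $\omega^{(x_0,r)}$ has a density $k$ with $\|k\|_{L^p(B(x_0,r))}\le Cr^{-N/p'}$. The property $\omega\in A_\infty$ means that $(RH)_p$ holds for some $p>1$. Let $\mathcal N$ be the non-tangential maximal function and $\mathcal AF(x)=(\iint_{|x-z|<y}|F|^2y^{-N-1}dzdy)^{1/2}$. We say that $(D)_p$ holds if $\|\mathcal Nu_f\|_p\le C\|f\|_p$ for $f\in C_c^\infty$.

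\begin{itemize}
\item[(E3)] $(D)_p$ is equivalent to $(RH)_{p'}$ \cite{CY,Ma}. By Gehring's lemma it implies $(D)_{q}$ for all $q>p-\varepsilon$.
\item[(E4)] If all bounded solutions satisfy
\begin{equation}\label{CME}
\int_0^r\!\!\int_{B(x_0,r)}y|\nabla v|^2\,dx\,dy\le Cr^N\|v\|_\infty^2,\qquad x_0\in\R^N,\ r>0,
\end{equation}
then $\omega\in A_\infty$. This is the first main theorem of \cite{FP}, which extends \cite{KKiPT}.
\item[(E5)] If $\omega\in A_\infty$, then $\|\mathcal A(y\nabla u)\|_p\le C\|\mathcal Nu\|_p$ for all solutions $u$ and $1<p<\infty$ \cite{CY}.
\end{itemize}

The class of admissible matrices is invariant under translations and dilations in $x$. Hence it is enough to prove each of these estimates for the unit ball.

\section{Approximate solutions}
In this section $A$ need not be Hermitian. Following \cite{AAM2}, associate with a field $G$ the field $h=(G_\parallel,(AG)_\perp)$, and define
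$$
\mathbb Bh=((AG)_\parallel,G_\perp),\qquad \mathbb Dh=(Dh_\perp,D^*h_\parallel),\qquad T=\mathbb D\mathbb B .
$$
The map $G\mapsto h$ is a pointwise isomorphism, and $\Rp\ip{\mathbb Bh}h=\Rp\ip{AG}G$. So $\mathbb B$ is multiplication by a bounded, strictly accretive matrix. Put $P_y=(1+y^2T^2)^{-1}$ and $Q_y=yTP_y$.

We apply the theorem of Axelsson, Keith and McIntosh \cite{AKM}, in the form of \cite[Theorem 1.1]{AAM1}, to $\mathbb B\mathbb D=\mathbb BT\mathbb B^{-1}$. The resolvents $(1\pm iyT)^{-1}=P_y\mp iQ_y$ are uniformly bounded, and
\begin{equation}\label{quad}
\int_0^\infty\|Q_yh\|^2\frac{dy}y\le C\|h\|^2 .
\end{equation}
Conjugation with $e^{-\varepsilon|x-x_0|/y}$ changes $yT$ by an operator of norm $O(\varepsilon)$. Choosing $\varepsilon$ small, we get for $h\in L^2\cap L^\infty$
\begin{equation}\label{local}
\int_{B(x_0,2y)}\left(|P_yh|^2+|Q_yh|^2\right)dx\le Cy^N\|h\|_\infty^2 .
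\end{equation}

Given $g\in L^2(\R^N)$, set $h=P_y(0,g)$, $q=Q_y(0,g)$ and $\psi=\mathbb Bq$. Let $\varphi$ be the field to which $h$ is associated. The identities $h=(0,g)-y\mathbb D\psi$ and $q=y\mathbb D\mathbb Bh$ read
\begin{equation}\label{four}
\varphi_\parallel=-yD\psi_\perp,\quad (A\varphi)_\perp=g-yD^*\psi_\parallel,\quad yD\varphi_\perp=q_\parallel,\quad yD^*(A\varphi)_\parallel=q_\perp .
\end{equation}
Define
$$
V=y^{2s}\Big(\frac{\varphi_\perp}{2s}-\psi_\perp\Big),\qquad Y=y\left((A\varphi)_\parallel-\psi_\parallel\right),\qquad J=(Y',\,g+D^*Y).
$$
The next lemma says that $V$ solves the Neumann problem with datum $g$, up to an error controlled by \eqref{quad}.

\begin{lem}\label{approx}
For $v\in C_c^\infty(\R^N\times[0,\infty))$ we have $\int_0^\infty\ip J{\nabla v}dy=-\ip g{v(0)}$. Moreover, with $E=J-y^cA\nabla V$,
$$
\|E\|+\|yE'\|+\|yq'\|\le C\|q\|,\qquad \|J\|+\|y^c\nabla V\|+\|y^{c-1}V\|\le C(\|h\|+\|q\|).
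$$
\end{lem}
\proof The integrand is the derivative of $\ip Y{Dv}+\ip gv$, and $\|Y\|\le Cy\|g\|$. This gives the first assertion. Since $c+2s=1$, \eqref{four} yields
\begin{align*}
y^c\nabla V&=\varphi+\Big(\frac{q_\parallel}{2s},\ \frac{y\varphi_\perp'}{2s}-2s\psi_\perp-y\psi_\perp'\Big),\\
J&=A\varphi+\left(y(A\varphi)_\parallel'-\psi_\parallel-y\psi_\parallel',\ q_\perp\right).
\end{align*}
We also have $yh'=-2Q_yq$ and $yq'=(2P_y-1)q$. Hence both brackets, and their images under $yD_y$, have norm at most $C\|q\|$.\qed

In the real case $V$ is bounded by $Cy^{2s}$, and it is comparable to $y^{2s}$ wherever $q$ is small.

\begin{lem}\label{positive}
In the real case, let $g$ be the indicator function of $B(0,4)$, and put $e(x,y)^2=y^{-N}\int_{B(x,y)}|q(\cdot,y)|^2$. Then
$$
|y^cV|\le Cy\ \text{ in }\R^{N+1}_+,\qquad y^cV\ge y(\delta-Ce^2)\ \text{ in }B(0,2)\times(0,2).
$$
\end{lem}
\proof Fix $(x,y)$. All the fields defined above are real. Put $z=\varphi_\perp-i\psi_\perp$ and $G=(-iyDz,z)$. The equation $(1+iyT)(h-iq)=(0,g)$ says that $h-iq$ is associated with $G$ and that $(AG)_\perp+iyD^*(AG)_\parallel=g$. So the function $W(\cdot,t)=-ie^{it/y}z$ satisfies
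$$
y\nabla W=e^{it/y}G,\qquad y^2\dv(A\nabla W)=ie^{it/y}g\quad\text{in }\R^{N+1}.
$$
By \eqref{local} and the De Giorgi--Nash theorem, applied to the real and imaginary parts, $\varphi_\perp$ and $\psi_\perp$ are bounded and H\"older continuous at scale $y$, with uniform constants. The same is therefore true of $Z=y^{c-1}V=\varphi_\perp/2s-\psi_\perp$. This proves the first bound.

Now let $|x|<2$ and $y<2$, so that $g=1$ on $B(x,y)$. Take $0\le\varrho\in C_c^\infty(B(x,y))$ with $\int\varrho=1$ and $\varrho+y|D\varrho|\le Cy^{-N}$. Put $\ell=\int\varrho\varphi_\perp$. By \eqref{local}, the mean of $|\varphi|^2+|q|^2$ over $B(x,y)$ is at most $C$. Integrating by parts with the help of \eqref{four}, we obtain
\begin{align*}
\int\varrho(A\varphi)_\parallel\cdot\varphi_\parallel&=-\int\psi_\perp\left(\varrho q_\perp-yD\varrho\cdot(A\varphi)_\parallel\right)=O(e),\\
\int\varrho(A\varphi)_\perp\varphi_\perp&=\ell-\int\psi_\parallel\cdot\left(\varrho q_\parallel+y\varphi_\perp D\varrho\right)=\ell+O(e),\\
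\int\varrho(A\varphi)_\perp&=1-\int\psi_\parallel\cdot yD\varrho=1+O(e).
\end{align*}
For small $e$, the third line gives $\int\varrho|\varphi|^2\ge\delta$. The first two lines and ellipticity then give $\ell\ge\delta$, with a smaller $\delta$.

Since $yD\varphi_\perp=q_\parallel$, Poincar\'e's inequality shows that the mean of $|Z-\ell/2s|^2$ over $B(x,y)$ is $O(e^2)$. By H\"older continuity, $Z(x)-\ell/2s$ tends to $0$ uniformly with $e$. So there is $e_0>0$ such that $Z(x)\ge\delta$ when $e\le e_0$. When $e>e_0$, the required bound follows from $Z\ge-C$.\qed

\section{Absolute continuity of the elliptic measure}

\begin{teo}\label{Ainf}
Let $0<s<1$, and let $A$ be real and scalar, not necessarily symmetric. Then \eqref{CME} holds and $\omega\in A_\infty$. Consequently there is $p_0=p_0(N,s,\kappa)<\infty$ such that $(D)_p$ holds for $p_0\le p<\infty$.
\end{teo}
\proof By (E3) and (E4), it suffices to prove \eqref{CME} with $x_0=0$ and $r=1$, for a real solution with $|v|\le1$. Construct $V,J,E,e$ as in Lemma \ref{positive}, with $A^T$ in place of $A$. By \eqref{quad} and Lemma \ref{approx},
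\begin{equation}\label{errors}
\iint\left(|E|^2+|q|^2+|yq'|^2\right)\frac{dxdy}y\le C,\qquad \sup_y\|J\|\le C.
\end{equation}
Choose a smooth $0\le\zeta\le1$ which equals $1$ on $B(0,1)\times[\varepsilon,1]$ and is supported in $B(0,2)\times(\varepsilon/2,2)$, with $|\nabla\zeta|\le C(1+\varepsilon^{-1}1_{\{y<\varepsilon\}})$. Then $\iint y|\nabla\zeta|^2\le C$ and $\iint|J||\nabla\zeta|\le C$. Put $I=\iint y\zeta^2|\nabla v|^2$, which is finite.

Test the equation with $vV\zeta^2$. Since $y^cA^T\nabla V=J-E$ and $\dv J=0$, we get
\begin{align*}
\iint y^cV\zeta^2A\nabla v\cdot\nabla v&=\iint v^2\zeta\,J\cdot\nabla\zeta+\iint\zeta^2v\,\nabla v\cdot E-2\iint y^cV\zeta v\,A\nabla v\cdot\nabla\zeta\\
&\le C+CI^{1/2}.
\end{align*}
By Lemma \ref{positive}, the left side is at least $\delta I-C\iint ye^2|\nabla v|^2$.

To bound the last integral, cover the half-space by boxes $W=B(x_1,\rho)\times[\rho,2\rho]$, with $\rho$ dyadic. Choose them so that the enlarged boxes $W^*=B(x_1,3\rho)\times[\rho,2\rho]$ have bounded overlap. Caccioppoli's inequality and the Sobolev inequality in the variable $y$ give
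$$
\iint_Wy|\nabla v|^2\le C\rho^N,\qquad \sup_We^2\le C\rho^{-N}\iint_{W^*}\left(|q|^2+|yq'|^2\right)\frac{dxdy}y .
$$
Summing and using \eqref{errors}, we find $\iint ye^2|\nabla v|^2\le C$. Hence $I\le C+CI^{1/2}$, uniformly in $\varepsilon$, and we let $\varepsilon\to0$.\qed

For $s<1/2$ this gives $L^p$ bounds for the Dirichlet-to-Neumann map.

\begin{cor}\label{LpLambda}
In the real case, let $s<1/2$, $1<p<\infty$, and suppose that $(D)_{p'}$ holds for $A^T$. This is true for all $p$ close enough to $1$. Then
$$
|\mathfrak a(f,h)|\le C\|(-\Delta)^sf\|_p\|h\|_{p'},\qquad f,h\in C_c^\infty(\R^N).
$$
In other words, $\|\Lambda f\|_p\le C\|(-\Delta)^sf\|_p$.
\end{cor}
\proof Let $v$ be the solution for $A^T$ with trace $h$. Since $u_f-U_f$ has zero trace, we may replace $u_f$ by $U_f$ in the definition of $\mathfrak a(f,h)$. Therefore
$$
|\mathfrak a(f,h)|\le\kappa\iint|y^c\nabla U_f|\,|y\nabla v|\frac{dxdy}y\le C\|\mathcal A(y^c\nabla U_f)\|_p\|\mathcal A(y\nabla v)\|_{p'} .
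$$
The last factor is at most $C\|h\|_{p'}$, by (E5) and $(D)_{p'}$. By \eqref{U}, $y^c\nabla U_f=\Psi_{2s}(yD)(-\Delta)^sf$. The kernel of $\Psi_{2s}(D)$ has mean zero, and together with its gradient it is $O((1+|x|)^{-N-c})$, where $c>0$. The Littlewood--Paley inequality bounds the remaining factor.\qed

\section{A Rellich inequality of fractional order}
From now on $A$ is Hermitian. For a field $G$ and $\theta\in\R$, put
$$
G^\theta(\tau)=y^{(1+c-\theta)/2}G(y),\qquad y=e^\tau .
$$
Let $X^{\theta,\beta}$ be the space with norm $\|G\|_{\theta,\beta}=\|G^\theta\|_{H^\beta(\R;L^2(\R^N))}$. In particular $X^{\theta,0}=L^2_{c-\theta}$.

We treat both boundary conditions together. Set $\nu=s$ in the Dirichlet case and $\nu=1-s$ in the Neumann case, and put
$$
\theta_*=\min\{1,2\nu\}.
$$
Fix $0<\alpha<\theta_*$ and let $a=\nu-\alpha/2>0$. In the Dirichlet and Neumann cases, respectively, define
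$$
\partial^\alpha G=\frac1{\Gamma(1-\alpha)}\frac d{dy}\int_0^y\frac{G(t)}{(y-t)^\alpha}dt,\qquad
\partial^\alpha G=\frac{-1}{\Gamma(1-\alpha)}\int_y^\infty\frac{G'(t)}{(t-y)^\alpha}dt .
$$

\begin{lem}\label{mellin}
If $F\in X^{\alpha,0}$ and $G\in X^{\alpha,1}$, then
$$
\int_0^\infty y^c\ip F{\partial^\alpha G}dy=\int_\R\overline{\mu(t)}\,\ip{\widehat{F^\alpha}}{\widehat{G^\alpha}}\,dt,\qquad \mu(t)=\frac{\Gamma(a+\alpha\pm it)}{\Gamma(a\pm it)} .
$$
The upper sign refers to the Dirichlet case, and the hat is the unitary Fourier transform in $\tau$.
\end{lem}
\proof The left side equals $\int\ip{F^\alpha}{(\partial^\alpha G)^{-\alpha}}d\tau$. The map $G^\alpha\mapsto(\partial^\alpha G)^{-\alpha}$ is a first order operator with constant coefficients composed with convolution by an integrable kernel. Its symbol is computed on $G=y^z$, where $z=-(1+c-\alpha)/2+it$. By the Beta integral, $\partial^\alpha y^z$ equals
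$$
\frac{\Gamma(z+1)}{\Gamma(z+1-\alpha)}\,y^{z-\alpha}\qquad\text{or}\qquad\frac{\Gamma(\alpha-z)}{\Gamma(-z)}\,y^{z-\alpha}
$$
in the two cases. The quotients are $\mu(t)$.\qed

The solution need not be regular enough for us to test with $\partial^\alpha w$, so we first truncate the frequencies in $x$. Let $\pi_j$ be the Fourier projection onto $\{j^{-1}\le|\xi|\le j\}$, and let $H_j=\pi_jL^2(\R^N)$. The subspace $\pi_j\mathcal G$ of $\mathcal G$ consists of the gradients of functions $w\in H^1(y^cdy;H_j)$, with $w(0)=0$ in the Dirichlet case. Let $S_jF$ be the solution of \eqref{S} with $\pi_j\mathcal G$ in place of $\mathcal G$. By C\'ea's lemma, $S_jF\to SF$ in $L^2_c$.

\begin{prop}\label{identity}
Let $F\in C_c^\infty((0,\infty);L^2(\R^N))$ and $G=S_jF$. Then $G\in X^{\alpha,1}$ and
\begin{equation}\label{rellich}
\int_\R\overline\mu\,\ip{A\widehat{G^\alpha}}{\widehat{G^\alpha}}\,dt=\int_\R\overline\mu\,\ip{\widehat{F^\alpha}}{\widehat{G^\alpha}}\,dt .
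\end{equation}
\end{prop}
\proof Write $G=\nabla w$ and $\Phi=y^c\pi_j(AG-F)_\perp$. The equation says that $\Phi'=y^cD^*\pi_j(AG-F)_\parallel$, with $\Phi(0)=0$ in the Neumann case. On $H_j$ the operator $D$ is bounded and $\pi_jA_{\perp\perp}$ is invertible. Hence
$$
w'=a_1w+y^{-c}a_2\Phi+F_1,\qquad \Phi'=y^ca_3w+a_4\Phi+F_2 ,
$$
where the $a_i$ are bounded operators independent of $y$, and $F_1,F_2\in C_c^\infty((0,\infty);H_j)$.

Since $|c|<1$, the coefficients are integrable at $0$, so $w$ and $\Phi$ are continuous there. In the Dirichlet case, $w(0)=0$ gives $w=O(y^{1-c})$, and then $\|G\|+\|yG'\|=O(y^{-c})$. In the Neumann case, $\Phi(0)=0$ gives $\Phi=O(y^{1+c})$, and then $\|G\|+\|G'\|=O(1)$.

Beyond the support of $F$, the tail energy $\mathcal E(y)=\int_y^\infty t^c\|G\|^2dt$ satisfies
$$
\mathcal E(y)\le\kappa|\ip{\Phi}{w}|\le\kappa^2j\,y^c\|G\|^2=-\kappa^2j\,\mathcal E'(y).
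$$
Thus $\mathcal E$ decays exponentially, and by the differential system so do $w,\Phi,G,G'$. Together with the bounds at $0$, this shows that $G\in X^{\alpha,1}$.

Put $v=\partial^\alpha w$. It is a bounded function with values in $H_j$, and $\nabla v=\partial^\alpha G$. In the Dirichlet case this uses $w(0)=0$, which gives $v=\Gamma(1-\alpha)^{-1}\int_0^y(y-t)^{-\alpha}w'(t)dt=O(y^{2s-\alpha})$ as $y\to0$. In both cases $\ip\Phi v$ tends to $0$ at $0$ and at $\infty$, and its derivative is $y^c\ip{AG-F}{\partial^\alpha G}$. Integrate and apply Lemma \ref{mellin}. Since $A$ is independent of $y$, it commutes with the Fourier transform in $\tau$, and \eqref{rellich} follows.\qed

\begin{teo}\label{Rellich}
Let $A$ be Hermitian and $F\in L^2_c$.
\begin{itemize}
\item[(i)] For either boundary condition and $0<\alpha<\theta_*$,
$$\|SF\|_{\alpha,\alpha/2}\le C(s,\kappa,\alpha)\|F\|_{\alpha,\alpha/2}.$$
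\item[(ii)] If $s<1/2$ and $s\le\alpha<2s$, then
$$(2s-\alpha)\,\|S^dF\|_{\alpha,0}^2\le C(s,\kappa)\|F\|_{\alpha,1}^2 .$$
\end{itemize}
\end{teo}
\proof First let $F$ and $G$ be as in Proposition \ref{identity}. As $A$ is Hermitian, the product on the left of \eqref{rellich} is real. Taking real parts, we get
$$
\int\Rp\mu\,\|\widehat{G^\alpha}\|^2dt\le\kappa\int|\mu|\,\|\widehat{F^\alpha}\|\,\|\widehat{G^\alpha}\|\,dt .
$$
By the Cauchy--Schwarz inequality,
$$
\int\Rp\mu\,\|\widehat{G^\alpha}\|^2dt\le\kappa^2\int\frac{|\mu|^2}{\Rp\mu}\,\|\widehat{F^\alpha}\|^2dt .
$$
The two parts of Lemma \ref{gamma} now give (i) and (ii) for $S_jF$, with constants independent of $j$. Let $j\to\infty$ and use weak lower semicontinuity. Finally, any $F\in L^2_c\cap X^{\alpha,\beta}$ can be approximated in both norms by truncation and mollification in $\tau$.\qed

\section{The domain of $\Lambda$ and the Dirichlet problem in $L^2$}
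The boundary estimate comes from letting $\alpha\uparrow2s$ in Theorem \ref{Rellich} (ii).

\begin{prop}\label{boundary}
Let $A$ be Hermitian, $s<1/2$ and $f\in H^{2s}$. Then
$$
\operatorname*{ess\,lim\,inf}_{y\to0}\Big(\|y^c\nabla u_f\|^2+\|y^{-2s}(u_f-f)\|^2\Big)\le C(s,\kappa)\||D|^{2s}f\|^2 .
$$
\end{prop}
\proof Write $u_f=U_f+w$ with $\nabla w=S^dF$ and $F=-A\nabla U_f$. Let $\alpha=2s-2a$ with $0<a\le s/2$. Then $F^\alpha=-y^{c+a}A\nabla U_f$. Since $c>0$, \eqref{U2} with $\sigma=2s-a$ gives $\|F\|_{\alpha,1}\le C\||D|^{2s-a}f\|$, uniformly in $a$. Theorem \ref{Rellich} (ii), together with \eqref{hardy} for $\beta=2c+2a-1$, yields
$$
a\int_0^\infty y^{2a-1}\Big(\|y^c\nabla w\|^2+\|y^{-2s}w\|^2\Big)dy\le C\||D|^{2s-a}f\|^2 .
$$
For every $\varepsilon>0$ we have $a\int_0^\varepsilon y^{2a-1}dy\to1/2$ as $a\to0$. So the essential lower limit of the bracket is at most $C\||D|^{2s}f\|^2$. Finally, $y^c\nabla U_f$ and $y^{-2s}(U_f-f)$ tend to $0$ in $L^2(\R^N)$, by dominated convergence on the Fourier side.\qed

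\begin{teo}\label{domain}
Let $A$ be Hermitian and $0<s\le1/2$. Then $D(\Lambda)=H^{2s}(\R^N;\C^n)$ and
$$
C^{-1}\|(-\Delta)^sf\|\le\|\Lambda f\|\le C\|(-\Delta)^sf\| .
$$
\end{teo}
\proof For $s=1/2$ this is the classical Rellich estimate, see \cite{AAM2}. Let $s<1/2$.

Take $f\in H^{2s}$ and $h\in H^1$. The equation gives $\ip{y^c(A\nabla u_f)_\perp}h\to-\mathfrak a(f,h)$ as $y\to0$ outside a null set. By Proposition \ref{boundary}, $|\mathfrak a(f,h)|\le C\||D|^{2s}f\|\|h\|$. Thus $f\in D(\Lambda)$ and the upper bound holds.

Conversely, let $f\in D(\Lambda)$, $g=-\Lambda f$ and $g_j=\pi_jg$. Apply the construction of Section 3 to $g_j$. We have $(0,g_j)=Th_1$ with $h_1=\mathbb B^{-1}(D|D|^{-2}g_j,0)$. Hence $h=y^{-1}Q_yh_1$ and $q=y^{-1}(1-P_y)h_1$, so that
$$
\|h\|+\|q\|=O(\min\{1,y^{-1}\}).
$$
By Lemma \ref{approx}, $\nabla V$, $V/y$, $y^{-c}J$ and $y^{-c}E$ all belong to $L^2_c$. In particular $\nabla V\in\mathcal G^d$.

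Put $G_j=S^n(y^{-c}J)$ and let $f_j$ be its trace. Then
$$
\int_0^\infty y^c\ip{AG_j}{\nabla v}dy=-\ip{g_j}{v(0)},\qquad G_j-\nabla V=S^n(y^{-c}E).
$$
For the Neumann condition $\theta_*=1$, so Theorem \ref{Rellich} (i) applies with $\alpha=2s$. Moreover $(y^{-c}E)^{2s}(\tau)=E(e^\tau)$, and $V$ has zero trace. Using \eqref{trace} with $\sigma=2s$, then Lemma \ref{approx} and \eqref{quad}, we obtain
$$
\||D|^{2s}f_j\|^2\le C\|G_j-\nabla V\|_{2s,0}^2\le C\int_0^\infty\left(\|E\|^2+\|yE'\|^2\right)\frac{dy}y\le C\|g\|^2 .
$$

The field $\nabla u_f$ solves the same Neumann problem with $g$ in place of $g_j$. The continuity of $\mathfrak a$ shows that $|D|^{-s}g\in L^2$, so $|D|^{-s}(g-g_j)\to0$. By \eqref{trace} with $\sigma=s$, it follows that $G_j\to\nabla u_f$ in $L^2_c$ and $f_j\to f$ in $\dot H^s$. Fatou's lemma gives $\||D|^{2s}f\|\le C\|g\|$.\qed

\begin{teo}\label{RH2}
Let $A$ be real, scalar and symmetric, and let $0<s\le1/2$. Then $(RH)_2$ holds. Hence $(D)_p$ holds for $2-\varepsilon<p<\infty$, with $\varepsilon=\varepsilon(N,s,\kappa)>0$.
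\end{teo}
\proof The case $s=1/2$ is in \cite{JK}, so let $s<1/2$. Fix $0\le f\in C_c^\infty(\R^N)$ which vanishes on $B(0,K)$ and equals $1$ on some ball of radius $1$. By (E1), $u_f(0,1)\ge\delta$. By (E2), for $|x|<1$ and small $y$,
$$
y^{-N}\omega^{(0,1)}(B(x,y))\le Cy^{-2s}\left(u_f(x,y)-f(x)\right).
$$
By Proposition \ref{boundary}, the right side is bounded in $L^2(B(0,1))$ along a sequence $y\to0$. The left side converges in distributions to a fixed multiple of $\omega^{(0,1)}$. So this measure has a density on $B(0,1)$ with $L^2$ norm at most $C$. Scaling and (E3) complete the proof.\qed

In particular, for symmetric $A$ the estimate of Corollary \ref{LpLambda} holds for $1<p<2+\varepsilon$.

\section{Weighted estimates and generation in $L^p_m$}

\begin{teo}\label{weighted}
Let $A$ be Hermitian, $0<s<1$ and $|\theta|<\theta_*$. For either boundary condition,
$$
\|SF\|_{L^2_{c-\theta}}\le C\|F\|_{L^2_{c-\theta}},\qquad F\in L^2_c\cap L^2_{c-\theta}.
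$$
\end{teo}
\proof We have to remove the $\alpha/2$ derivatives from Theorem \ref{Rellich} (i). Write $S_A=(\Pi A\Pi)^{-1}\Pi$, where $\Pi$ is the orthogonal projection onto $\mathcal G$ and the inverse is taken on $\mathcal G$. This operator is self-adjoint in $L^2_c$ and depends smoothly on $A\in L^\infty$.

Let $R_rG(y)=G(ry)$ and $K_r=\operatorname{diag}(I,r^{-1})$. The map $K_r^{-1}R_r$ sends $\nabla w$ to the gradient of $w(\cdot,r\,\cdot)$, so it preserves $\mathcal G$. A change of variable in \eqref{S} gives
$$
R_rS_A=K_r\,S_{K_rAK_r}\,K_rR_r .
$$
Differentiating $i$ times at $r=1$, we see that $S$ is bounded on $X^{0,i}$ for every integer $i\ge0$. By duality it is bounded on $X^{0,-i}$.

The spaces $X^{\theta,\beta}$ are Sobolev spaces in $\tau$ with exponential weights. For bounded ranges of the indices, a smooth compactly supported wavelet basis identifies them simultaneously with weighted $\ell^2$ spaces. Hence they interpolate linearly in $(\theta,\beta)$. If $0<\theta<\alpha<\theta_*$, the point $(\theta,0)$ lies on the segment joining $(\alpha,\alpha/2)$ to $(0,-\beta)$ for a suitable $\beta>0$. This proves the estimate for $\theta>0$, and duality gives it for $\theta<0$.\qed

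Consider now the self-adjoint Dirichlet realization of $\mathcal L$ in $L^2_c$, so that $\theta_*=\min\{1,2s\}$.

\begin{teo}\label{generation}
If $A$ is Hermitian and $|m-c|<2+\theta_*$, then $e^{t\mathcal L}$ extends to a bounded analytic semigroup of angle $\pi/2$ on $L^2_m$.

If $A$ is also real and scalar, then $e^{t\mathcal L}$ extends to a bounded analytic semigroup with maximal regularity on $L^p_m$ whenever $1<p<\infty$ and
$$|m-c|<(2+\theta_*)\min\{1,p-1\}.$$
\end{teo}
\proof By duality and scaling, it suffices to bound $u=(\lambda-\mathcal L)^{-1}f$ in $L^2_m$ when $m<c$, $|\lambda|=1$ and $|\arg\lambda|\le\pi-\varepsilon$. Let $\varrho=(R+y)^{(m-c)/2}$, with $R$ so large that $\varrho'/\varrho$ is small in terms of $\varepsilon$ and $\kappa$. Testing with $\varrho^2u$ gives
\begin{equation}\label{far}
\|\varrho u\|_{L^2_c}+\|\varrho\nabla u\|_{L^2_c}\le C\|\varrho f\|_{L^2_c}\le C\|f\|_{L^2_m}.
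\end{equation}
This controls $u$ in the region $y>1$.

Let $\eta(y)$ be a cut-off equal to $1$ on $[0,1]$ and to $0$ for $y\ge2$. Then $\nabla(\eta u)=S^dF$, where
$$
F=A(0,\eta'u)+\Big(0,\ y^{-c}\int_y^\infty t^cb\,dt\Big),\qquad b=\eta(f-\lambda u)-\eta'(A\nabla u)_\perp .
$$
Choose $0\le\theta<\theta_*$ with $m\ge c-2-\theta$. Since $\theta<2s$, the dual Hardy inequality bounds the second term of $F$ in $L^2_{c-\theta}$ by $C\|b\|_{L^2_{c-\theta+2}}$. As $b$ vanishes for $y>2$, \eqref{far} gives $\|F\|_{L^2_{c-\theta}}\le C\|f\|_{L^2_m}$. Theorem \ref{weighted} and \eqref{hardy} now bound $\eta u$ in $L^2_{c-2-\theta}$, and hence in $L^2_m$. Strong continuity follows from weak continuity on test functions.

In the real symmetric case the semigroup is sub-Markovian, so it has maximal regularity on $L^q_c$ for $1<q<\infty$ \cite{La}. Maximal regularity is equivalent to an $\ell^2$-valued resolvent bound on a sector larger than a half-plane, see \cite[Section 6]{MNS}. On the Hilbert spaces $L^2_m$ this bound follows from the first part. Interpolation with change of measure between these two families gives the stated range.\qed

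For $s\le1/2$ and $p=2$ the range is $c-1<\frac{m+1}2<2$. By \cite[Section 5]{MNS}, it cannot be enlarged even for $A=I$.

\section{Counterexamples}
Here $N=n=1$, and $A_M$ is the matrix \eqref{graph} with $\phi(x)=-M|x|$.

\begin{lem}\label{sector}
For $A=A_M$ there is a positive solution $G$ of locally finite energy which vanishes on $y=0$ and is homogeneous of degree $\gamma_M>\max\{0,-c\}$. Moreover $\limsup_{M\to\infty}\gamma_M\le s$, and for some $C_M>0$
\begin{equation}\label{flux}
\iint y^cA\nabla G\cdot\nabla\zeta=-C_M\int|x|^{\gamma_M-2s}\zeta(x,0)\,dx,\qquad\zeta\in C_c^\infty(\R\times[0,\infty)).
\end{equation}
\end{lem}
\proof In the sector $t>-M|x|$, write $(x,t)=(R\sin\vartheta,R\cos\vartheta)$ with $|\vartheta|<\vartheta_M=\pi-\arctan(1/M)$. Then $y=MRw_M$, where $w_M=|\sin\vartheta|+M^{-1}\cos\vartheta$. The function $G=R^\gamma\Theta(\vartheta)$ is a solution when
$$
-(w_M^c\Theta')'=\gamma(\gamma+c)\,w_M^c\Theta,\qquad\Theta(\pm\vartheta_M)=0 .
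$$
This is a regular Sturm--Liouville problem, because $w_M^{\pm c}$ are integrable. Let $\lambda_M>0$ be its first eigenvalue and $\Theta>0$ the even eigenfunction. Let $\gamma_M$ be the larger root of $\gamma(\gamma+c)=\lambda_M$. The quantity $w_M^c\Theta'$ has non-zero limits at the endpoints, and $\gamma_M+c>0$. Integration by parts gives \eqref{flux}.

As $M\to\infty$, $w_M^c\to|\sin\vartheta|^c$ in $L^1_{loc}(-\pi,\pi)$. So $\limsup\lambda_M$ is at most the infimum over $C_c^\infty(-\pi,\pi)$ of the Rayleigh quotient with weight $|\sin\vartheta|^c$. The function $\Theta_0=\cos^{2s}(\vartheta/2)$ lies in the closure of this space for the weighted $H^1$ norm. Direct differentiation gives
$$
-(|\sin\vartheta|^c\Theta_0')'=s(s+c)\,|\sin\vartheta|^c\Theta_0 .
$$
Hence $\limsup\lambda_M\le s(s+c)$. Since $s>\max\{0,-c\}$, the bound on $\gamma_M$ follows.\qed

\begin{teo}\label{counter}
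\begin{itemize}
\item[(i)] If $0<s<1$ and $p>1/s$, then $(RH)_p$ fails for $A_M$ with $M$ large. In particular, for each $s>1/2$, $(D)_2$ fails for large $M$.
\item[(ii)] If $s>1/2$ and $M$ is large, then $C_c^\infty(\R)\not\subset D(\Lambda)$.
\item[(iii)] If $s>1/2$ and $1<\theta<2s$, then the Dirichlet estimate of Theorem \ref{weighted} fails for $A_M$ with $M$ large.
\end{itemize}
\end{teo}
\proof Write $\gamma=\gamma_M$.

(i) For $y\ll|x|$ we have $G\simeq|x|^{\gamma-2s}y^{2s}$. By (E2), the density of $\omega^{(0,1)}$ is comparable to $|x|^{\gamma-2s}$ near $0$. This is not in $L^p$ when $p(2s-\gamma)\ge1$, which by Lemma \ref{sector} is the case for large $M$.

(ii) Take a non-zero $0\le f\in C_c^\infty(\R)$ vanishing on $B(0,K)$. By (E2), there is $\varepsilon>0$ such that $z=u_f-\varepsilon G$ is positive near the origin, for $y>0$. Let $\zeta\ge0$ be supported in that neighbourhood. Testing the equation for $z$ with $\zeta\min\{jz,1\}$ and letting $j\to\infty$ gives $\iint y^cA\nabla z\cdot\nabla\zeta\le0$. By \eqref{flux},
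$$
-\mathfrak a(f,\zeta(\cdot,0))\ge\varepsilon C_M\int|x|^{\gamma-2s}\zeta(x,0)\,dx .
$$
For large $M$ the function $|x|^{\gamma-2s}$ is not square integrable at $0$, so $f\notin D(\Lambda)$.

(iii) Let $\eta$ be a compactly supported cut-off equal to $1$ near the origin. Then $\nabla(\eta G)=S^dF$, where
$$
F=G\,A\nabla\eta-\Big(0,\ y^{-c}\int_y^\infty t^cA\nabla G\cdot\nabla\eta\,dt\Big).
$$
This field has bounded support and is $O(y^{-c})$, so it belongs to $L^2_{c-\theta}$ for $\theta<2s$. By homogeneity, $\nabla(\eta G)\notin L^2_{c-\theta}$ when $\theta\ge2\gamma+c$. It remains to note that $\limsup(2\gamma_M+c)\le2s+c=1$.\qed

The restriction $\theta<2s$ is needed already for $A=I$, where solutions vanishing at the boundary behave like $y^{2s}$. So the Dirichlet range $|\theta|<\min\{1,2s\}$ in Theorem \ref{weighted} is optimal, except possibly at $|\theta|=1$ when $s>1/2$.

\section{Appendix: a quotient of Gamma functions}

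\begin{lem}\label{gamma}
Let $0<\alpha<1$, $a>0$ and $\mu(t)=\Gamma(a+\alpha+it)/\Gamma(a+it)$.
\begin{itemize}
\item[(i)] $\Rp\mu\simeq|\mu|\simeq(1+|t|)^\alpha$, with constants depending on $a$ and $\alpha$.
\item[(ii)] If $s<1/2$, $s\le\alpha\le2s$ and $a\le1$, then $\Rp\mu\ge\delta a$ and $|\mu|^2\le C(1+t^2)\Rp\mu$, with constants depending only on $s$.
\end{itemize}
\end{lem}
\proof Put $z=a+it$. The Beta integral and an integration by parts give
$$
\mu=\frac z{\Gamma(1-\alpha)}\int_0^\infty\frac{e^{-zr}}{(e^r-1)^\alpha}dr=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-zr})\frac{e^r\,dr}{(e^r-1)^{1+\alpha}} .
$$
The second formula shows that $\Rp\mu>0$. By Stirling's formula, $\mu\sim(it)^\alpha$ as $|t|\to\infty$. Since $\alpha<1$, this proves (i).

The first formula gives $|\mu|\le\Gamma(\alpha)|z|$. Under the assumptions of (ii), the density in the second formula is bounded below on $(0,1)$. Therefore
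$$
\Rp\mu\ge\delta\int_0^1\left[(1-e^{-ar})+e^{-ar}(1-\cos tr)\right]dr\ge\delta'\left(a+\min\{t^2,1\}\right).
$$
Since $|z|^2\le(1+t^2)(a+\min\{t^2,1\})$, (ii) follows.\qed

\end{document}
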